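\documentclass[11pt]{article}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
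\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Koszul Algebras That Are Not the Cohomology\\ of Any Pro-$p$ Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-2.5em}
\begin{abstract}
Let $p$ be a prime and let $A$ be a Koszul quotient of an exterior
algebra over $\Fp$.  Primary cohomology operations do not prevent $A$
from being the cohomology ring of a pro-$p$ group, and if $A$ vanishes
above degree two, then it is the cohomology ring of a mild one.  We
show that in general no such group exists.

We give one graded ring over $\mathbb Z$, with Hilbert series
$1+10z+16z^2+9z^3$, whose reduction modulo every prime $p$ is Koszul
and is not the mod-$p$ cohomology ring of any profinite group, discrete
group or topological space.  The same holds after finite extension of
the coefficient field.  Dually, a quadratic restricted Lie algebra with
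ten generators and sixteen relations has a Koszul enveloping algebra
and is, for every $p$, not the Zassenhaus Lie algebra of a pro-$p$
group.  There are also examples with Poincar\'e duality in every
dimension at least four.  Both dimension bounds are optimal.  The proof
shows that a group with this cohomology would produce a nonconstant
power series $f$ in characteristic $p$ with $f(s+t)=f(s)f(t)$.
\end{abstract}

{\small
\setcounter{tocdepth}{1}
\tableofcontents}

\section{Introduction}\label{sec:introduction}

Let $p$ be a prime and let $G$ be a finitely generated pro-$p$ group.
Two graded algebras are attached to $G$.  One is the cohomology ring
$H^*(G,\Fp)$.  The other is the algebra $\gr\Fp[[G]]$ formed from the
powers of the augmentation ideal.  By a theorem of Quillen
\cite{Quillen}, it is the restricted enveloping algebra of the Lie
algebra of the Zassenhaus filtration.  When the first algebra is
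Koszul, the second is its quadratic dual, and both are determined by
the cup products of classes of degree one.

This situation is expected to be the rule in Galois theory.
Positselski and Vishik \cite{PV} related Koszulity to the Bloch--Kato
conjecture.  Positselski conjectured that the mod-$p$ Galois cohomology
of a field containing a primitive $p$-th root of unity is Koszul, and
proved this for local and global fields \cite{Positselski}.
Min\'a\v c--Pasini--Quadrelli--T\^an established Koszulity of both
algebras for the groups of elementary type \cite{MPQT1}.  This work has
led to the study of pro-$p$ groups with quadratic or Koszul cohomology
in their own right (see for instance \cite{MPQT2,QSV}).

The converse question is which Koszul algebras occur.  It is a case of
Steenrod's problem of realizing a given graded algebra as a cohomology
ring \cite{Steenrod}.  At $p=2$ there is an evident restriction.  The
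Koszul algebra $\mathbb F_2[\xi,\eta]/(\xi^2+\xi\eta+\eta^2)$ cannot
occur, because its ideal of relations is not stable under
$\mathrm{Sq}^1$.  We therefore consider \emph{alternating} algebras,
that is, graded quotients of an exterior algebra on finitely many
generators of degree one.  For odd $p$ every graded-commutative Koszul
algebra is alternating.  An alternating algebra is an unstable algebra
for the trivial action of the Steenrod algebra, so restrictions of this
kind disappear.  The \emph{realization problem} is the following.

\begin{quote}
Is every alternating Koszul algebra over $\Fp$ the cohomology ring of a
pro-$p$ group?
\end{quote}

Several large classes are known to occur.  If the algebra vanishes
above degree two, then the relations of its dual are strongly free in
the sense of Anick \cite{Anick}, and any relators with these initial
forms define a group with the required cohomology.  This comes from
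Labute's theory of mild groups \cite{Labute}, in the form given by
Forr\'e \cite{Forre} and G\"artner \cite{Gaertner}.  Algebras with
monomial relations are realized by pro-$p$ completions of right-angled
Artin groups \cite{Lorensen}.  Poincar\'e algebras of dimension three
are realized by way of $3$-manifolds \cite{Sullivan,Turaev}.

The negative results that we know concern neighbouring questions.
Shalev's insoluble graded Lie algebras of maximal class \cite{Shalev}
have no counterparts among pro-$p$ groups, but they are not quadratic.
Closest to the present paper is the work of Dimca--Papadima--Suciu
\cite{DPS}.  They use resonance varieties to exhibit finite-dimensional
algebras over $\mathbb Q$ that are not cohomology rings of
\emph{formal} finite complexes.  In the realization problem no
formality is assumed.  Higher Massey products and the Bockstein map may
be chosen at will, and all choices have to be excluded.  The purpose of
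this paper is to do so, and to answer the question negatively for every
prime.

\subsection*{An obstruction and the examples}

We work on the side of the quadratic dual.  Let $k$ be a finite field,
let $\fh$ be a graded Lie algebra over $k$, and let $D$ be a graded
$\fh$-module.  Then $\fh$ acts by derivations on the free Lie algebra
$\Lie(D)$, and we can form the semidirect product.  The obstruction
involves two vanishing conditions on $D$.

\begin{theoremA}[Obstruction criterion]
Assume that $U(\fh)$ is Koszul and that $D\ne0$ is generated in degree
one and has a linear resolution.  Then
$U=U\bigl(\Lie(D)\rtimes\fh\bigr)$ is Koszul.  If
\[
  H^1(\fh,D)=H^2(\fh,D)=0,\qquad
  \Hom_\fh(D,D\otimes D)=\Ext^1_\fh(D,D\otimes D)=0,
\]
then there is no pro-$p$ group $G$, $p=\operatorname{char}k$, with
$\gr k[[G]]\simeq U$ as graded algebras.
\end{theoremA}

The first assertion is Proposition~\ref{prop:koszul} and the second is
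Theorem~\ref{thm:criterion}.  The proof runs as follows.  The algebra
$U$ has a second grading, the weight, which counts factors from $D$.
Suppose that $G$ exists.  The vanishing of $H^2$ and $\Ext^1$ yields
generators of $k[[G]]$ in which the higher terms of the relations do
not raise the weight.  The vanishing of $H^1$ and $\Hom$ shows that,
after conjugation, the coproduct does not raise the weight either.  The
characters of $k[[G]]$ that kill the generators coming from $\fh$ are
then multiplied by adding their parameters.  Evaluating on group
elements gives a nonconstant exponential function, which does not exist
in characteristic $p$.

The normalizations follow the usual rigidity arguments of deformation
theory (see \cite{Gerstenhaber} for filtered algebras and
\cite[Chapter~XVIII]{Kassel} for coproducts).  Here they are carried
out in part of the weights only.  The deformations of lower weight are
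left uncontrolled, and the argument does not need to know them.

We now describe the examples.  Fix integers $2\le m\le n$ with
$n\ge3$.  For $1\le i\le m$, an \emph{$i$-edge} is a pair $(w,w')$ of
elements of $\{0,1\}^m$ with $w_i=0$, $w'_i=1$ and all other
coordinates equal.  Let $A_{m,n}$ be the quotient of the exterior
algebra over $\mathbb Z$ on the generators
\[
  \xi_{i,\varepsilon}\quad(1\le i\le n,\ \varepsilon\in\{0,1\}),
  \qquad \eta_w\quad(w\in\{0,1\}^m)
\]
by the relations
\begin{equation}\label{eq:A-relations}
\begin{aligned}
  \xi_{i,0}\,\xi_{i,1}&=0,\quad \eta_w\eta_{w'}=0
     &&\text{for all } i,w,w',\\
  \xi_{i,\varepsilon}\,\eta_w&=0
     &&\text{if } i>m \text{ or } w_i\ne\varepsilon,\\
  \xi_{i,0}\,\eta_w&=\xi_{i,1}\,\eta_{w'}
     &&\text{for every $i$-edge } (w,w').
\end{aligned}
\end{equation}

\begin{theoremB}[Non-realizable Koszul algebras]
For every finite field $k$, the algebra $A_{m,n}\otimes k$ is Koszul,
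with Hilbert series
\[
  (1+2z)^n+z(2+z)^m .
\]
It is not isomorphic to $H^*(X,k)$ for any profinite group, discrete
group or topological space $X$.  For $m=n$ it is a Poincar\'e algebra
of dimension $n+1$.
\end{theoremB}

Theorem~B is proved as Theorem~\ref{thm:examples} and
Proposition~\ref{prop:poincare}.  Only the cohomology in degrees at
most three is used.  The two smallest examples, $A_{2,3}$ and
$A_{3,3}$, have Hilbert series
\[
  1+10z+16z^2+9z^3
  \qquad\text{and}\qquad
  1+14z+24z^2+14z^3+z^4 .
\]
The algebras $A_{n,n}$ are trivial extensions of a monomial algebra by
its dual module.  This construction is well known.  D'Al\`i--Venturello
use its commutative version to produce Koszul Gorenstein algebras
\cite{DV}, and on the dual side it corresponds to Keller's Calabi--Yau
completion \cite{Keller}.

Together with the positive results recalled above, Theorem~B determines
the range of dimensions in which realization is always possible.

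\begin{theoremC}[The range of realizability]
Let $p$ be a prime and let $d\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every alternating Koszul $\Fp$-algebra vanishing above degree $d$
is the cohomology ring of a pro-$p$ group if and only if $d\le2$.
\item Every alternating Koszul Poincar\'e $\Fp$-algebra of dimension
$d$ is the cohomology ring of a pro-$p$ group if and only if $d\le3$.
\end{enumerate}
\end{theoremC}

This is Theorem~\ref{thm:range}.  Its new content is the two ``only
if'' statements.  We do not characterize the realizable algebras.  We
also do not decide whether a Poincar\'e pro-$p$ group of dimension four
can have negative Euler characteristic, a question that the example
$A_{3,3}$ raises (Remark~\ref{rem:euler}).

\subsection*{Organization and notation}

Section~\ref{sec:duality} reduces the realization of a Koszul algebra
as a cohomology ring to the realization of its dual as a graded group
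algebra.  Section~\ref{sec:criterion} proves the obstruction criterion.
Section~\ref{sec:examples} verifies its hypotheses for the examples and
proves Theorems~B and~C.  Section~\ref{sec:consequences} draws the
consequences for Lie algebras and presentations.

Throughout, $k$ is a finite field of characteristic $p$, tensor
products are over $k$, and $V^*$ is the dual of a vector space $V$.
Cohomology of profinite groups is continuous.  Graded modules over Lie
algebras and their enveloping algebras are bounded below and
finite-dimensional in each degree.  The groups $\Hom$ and $\Ext$
include all internal degrees.  Lie algebras are positively graded, and
their grading involves no signs.

\section{Cohomology rings and graded group algebras}\label{sec:duality}

\subsection{Koszul duality}

We use \cite[Chapters~1 and~2]{PP} as a reference.  Let $U$ be a
connected graded $k$-algebra.  A graded left $U$-module generated in
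degree $d$ has a \emph{linear resolution} if it has a free resolution
whose $i$-th term is generated by finitely many elements of degree
$d+i$.  The algebra $U$ is \emph{Koszul} if $k$ has a linear
resolution.  In that case $U$ is quadratic, and its quadratic dual $A$
is Koszul as well.  Writing $A_i=(A^i)^*$, the linear resolution of $k$
is the Koszul complex
\begin{equation}\label{eq:koszul-complex}
  \cdots\xrightarrow{\ \partial\ }U\otimes A_2
  \xrightarrow{\ \partial\ }U\otimes A_1
  \xrightarrow{\ \partial\ }U .
\end{equation}
Here $U_1=A_1$, and $\partial$ is induced by the transpose
$A_i\to A_1\otimes A_{i-1}$ of the multiplication of $A$.

\subsection{Passage to a pro-\texorpdfstring{$p$}{p} group}

Let $X$ be a profinite group, a discrete group or a topological space.

\begin{definition}\label{def:realize}
Let $A$ be an alternating quadratic $k$-algebra.  We say that $X$
\emph{realizes $A$ up to degree three} if there is a homomorphism of
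graded algebras $A\to H^*(X,k)$ that is bijective in degrees at most
two and injective in degree three.
\end{definition}

\begin{lemma}\label{lem:passage}
If $X$ realizes $A$ up to degree three, then so does a finitely
generated pro-$p$ group.
\end{lemma}

\begin{proof}
Put $\Gamma=X$ if $X$ is a group.  If $X$ is a space, then it is path
connected, and we put $\Gamma=\pi_1(X)$.  Let $G$ be the pro-$p$
completion of $\Gamma$, or its maximal pro-$p$ quotient in the
profinite case.  The natural maps
\[
  H^i(G,k)\longrightarrow H^i(\Gamma,k)\longrightarrow H^i(X,k)
\]
are bijective for $i\le1$ and injective for $i=2$.  For the second map
this is Hopf's theorem.  For the first, an extension of $G$ by the
additive group of $k$ is a pro-$p$ group, so a splitting over $\Gamma$
induces a splitting over $G$.

The quadratic relations of $A$ therefore hold in $H^*(G,k)$, and the
given homomorphism factors through a homomorphism $A\to H^*(G,k)$.  The
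latter is bijective in degrees at most two and injective in degree
three.  Since $H^1(G,k)$ is finite, $G$ is finitely generated.
\end{proof}

\subsection{The graded group algebra}

Let $G$ be a finitely generated pro-$p$ group.  We write
$\Lambda=k[[G]]$, denote the augmentation ideal by $\fm$, and put
$\gr\Lambda=\bigoplus_n\fm^n/\fm^{n+1}$.  The topology of $\Lambda$ is
the $\fm$-adic one.  The next statement is contained in the work of
Positselski--Vishik \cite{PV}.  We include a proof of the form that we
need.

\begin{proposition}\label{prop:graded}
Let $A$ be an alternating Koszul algebra with quadratic dual $U$.  If
$G$ realizes $A$ up to degree three, then $\gr\Lambda\simeq U$.
\end{proposition}

\begin{proof}
The minimal free resolution of $k$ over $\Lambda$ has terms
$\Lambda\,\widehat\otimes\,H_i(G,k)$.  The entries of its differentials
lie in $\fm$.  Modulo $\fm^2$ they are, up to sign, transposed to the
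cup products $H^1\otimes H^{i-1}\to H^i$.  By hypothesis
$H_i(G,k)=A_i$ for $i\le2$, and $H_3(G,k)$ maps onto $A_3$.  Choosing a
section of this map and adjusting signs, we obtain a complex
\[
  \Lambda\otimes A_3\xrightarrow{\ d\ }\Lambda\otimes A_2
  \xrightarrow{\ d\ }\Lambda\otimes A_1\xrightarrow{\ d\ }\Lambda .
\]
It is exact at $\Lambda\otimes A_1$, and its linear parts are the
differentials of \eqref{eq:koszul-complex}.  The identity $d^2=0$ on
$A_2$ shows that the relations of $U$ hold in $\gr\Lambda$.  Hence
there is a surjection $\pi\colon U\to\gr\Lambda$, bijective in degrees
at most one.

Let $n\ge2$ and assume that $\pi$ is bijective in degrees less than
$n$.  An element of $U_n\cap\ker\pi$ has the form $\partial\bar a$ with
$\bar a\in U_{n-1}\otimes A_1$.  Lift $\bar a$ to
$a\in\fm^{n-1}\otimes A_1$.  Then $da$ lies in
$\fm^{n+1}=d(\fm^n\otimes A_1)$, so the lift can be chosen with $da=0$.
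Write $a=db$ with $b\in\fm^l\otimes A_2$ for some $l\ge0$.

If $l<n-2$, then the class $\bar b\in U_l\otimes A_2$ satisfies
$\partial\bar b=0$.  By exactness of \eqref{eq:koszul-complex}, we can
subtract an element of $d(\Lambda\otimes A_3)$ from $b$ and raise $l$
by one.  We may therefore take $l=n-2$.  Then $\bar a=\partial\bar b$
in $U_{n-1}\otimes A_1$, and so $\partial\bar a=0$.  Thus $\pi$ is
injective in degree $n$.
\end{proof}

\section{Non-realizability from rigidity in high weight}
\label{sec:criterion}

In this section $\fh$ is a graded Lie algebra over $k$ whose enveloping
algebra is Koszul, and $D\ne0$ is a graded $\fh$-module that is
generated in degree one and has a linear resolution.

\subsection{The semidirect product and its presentation}

Put $\fg=\Lie(D)\rtimes\fh$ and $U=U(\fg)$, and let $T(D)$ be the
tensor algebra of $D$.  By the Poincar\'e--Birkhoff--Witt theorem,
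multiplication identifies $T(D)\otimes U(\fh)$ with $U$.  Besides the
degree, $U$ has a grading by \emph{weight}, with components
\[
  U^{[j]}=D^{\otimes j}\otimes U(\fh).
\]
We write $U^{[\le j]}$ and $U^{[\ge j]}$ for the corresponding sums.
The Lie algebra $\fh$ acts on $U$ by commutators.  On $U^{[j]}$ this is
the tensor product of its actions on the copies of $D$ and of its
adjoint action on $U(\fh)$.

\begin{proposition}\label{prop:koszul}
The algebra $U$ is Koszul.  Let $\kappa_i$ and $\lambda_i$ be the ranks
of the $i$-th terms in the linear resolutions of $k$ and of $D$ over
$U(\fh)$.  Then the quadratic dual of $U$ has Hilbert series
$\sum_i\kappa_iz^i+z\sum_i\lambda_iz^i$.
\end{proposition}

\begin{proof}
Consider the sequence of $U$-modules
\[
  0\longrightarrow U\otimes_{U(\fh)}D\longrightarrow
  U\otimes_{U(\fh)}k\longrightarrow k\longrightarrow0,
\]
whose first map is $a\otimes y\mapsto ay\otimes1$.  As a map of vector
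spaces this is the multiplication $T(D)\otimes D\to T(D)$, so the
sequence is exact.  Since $U$ is free as a right $U(\fh)$-module, the
two linear resolutions induce linear resolutions of the first two
terms.  Their mapping cone is a free resolution of $k$ whose $i$-th
term has $\kappa_i+\lambda_{i-1}$ generators, all of degree $i$.
\end{proof}

Choose a basis $(x_i)$ of $\fh_1$ and a basis $(y_a)$ of $D_1$.  The
linear resolution of $k$ over $U(\fh)$ begins with three matrices
\[
  (x_i),\qquad(r_{\alpha i}),\qquad(s_{\gamma\alpha}).
\]
The linear resolution of $D$, on the generators $y_a$, begins with two
matrices
\[
  (r'_{\beta a}),\qquad(s'_{\delta\beta}).
\]
All entries are linear forms in the $x_i$.  For an $\fh$-module $N$,
the groups $H^1(\fh,N)$ and $H^2(\fh,N)$ are the cohomology groups of
the complex with differentials
\begin{equation}\label{eq:complex-k}
  e\longmapsto(x_ie)_i,\qquad
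  (e_i)\longmapsto\Bigl(\sum_ir_{\alpha i}e_i\Bigr)_\alpha,\qquad
  (c_\alpha)\longmapsto
    \Bigl(\sum_\alpha s_{\gamma\alpha}c_\alpha\Bigr)_\gamma .
\end{equation}
Likewise $\Hom_\fh(D,N)$ and $\Ext^1_\fh(D,N)$ are computed by
\begin{equation}\label{eq:complex-D}
  (e_a)\longmapsto\Bigl(\sum_ar'_{\beta a}e_a\Bigr)_\beta,\qquad
  (c_\beta)\longmapsto
    \Bigl(\sum_\beta s'_{\delta\beta}c_\beta\Bigr)_\delta .
\end{equation}

Let $k\langle X,Y\rangle$ be the free algebra on variables $X_i$ and
$Y_a$.  The weight of a word is its number of letters $Y_a$.  Put
\[
  \rho_\alpha=\sum_ir_{\alpha i}(X)\,X_i,\qquad
  \tau_\beta=\sum_a\bigl[r'_{\beta a}(X),Y_a\bigr].
\]
The $\rho_\alpha$ are defining relations of $U(\fh)$, and the
$\tau_\beta$ express the defining relations of $D$.  Hence
\begin{equation}\label{eq:presentation-U}
  U=k\langle X,Y\rangle/(\rho_\alpha,\tau_\beta).
\end{equation}
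We need three identities in free algebras.

\begin{lemma}\label{lem:identities}
With further variables $Z_i$ we have
\begin{align}
  \rho_\alpha(X+Z)&=\rho_\alpha(X)
     +\sum_i\bigl[r_{\alpha i}(X),Z_i\bigr]+\rho_\alpha(Z),
     \label{eq:linearize}\\
  \sum_\alpha\bigl[s_{\gamma\alpha}(X),\rho_\alpha\bigr]&=0,
     \label{eq:syzygy-rho}\\
  \sum_\beta\bigl[s'_{\delta\beta}(X),\tau_\beta\bigr]
     &=\sum_a\bigl[\omega_{\delta a},Y_a\bigr],
     \label{eq:syzygy-tau}
\end{align}
where each $\omega_{\delta a}$ is a $k$-linear combination of the
$\rho_\alpha$.
\end{lemma}

\begin{proof}
The span $R$ of the $\rho_\alpha$ is the kernel of
$\fh_1\otimes\fh_1\to U(\fh)_2$.  By the Poincar\'e--Birkhoff--Witt
theorem it consists of linear combinations of commutators.  Thus
$\rho_\alpha=\sum c_{hi}X_hX_i$ with an alternating matrix $(c_{hi})$.
The mixed terms of $\rho_\alpha(X+Z)$ are
$\sum c_{hi}[X_h,Z_i]$, which gives \eqref{eq:linearize}.

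Since $\sum_\alpha s_{\gamma\alpha}r_{\alpha i}=0$ in $U(\fh)$, the
tensor $\sum_\alpha s_{\gamma\alpha}(X)\rho_\alpha$ lies in
$(\fh_1\otimes R)\cap(R\otimes\fh_1)$.  It changes sign under both
adjacent transpositions.  It is therefore invariant under cyclic
permutations, and this is \eqref{eq:syzygy-rho}.

Finally, $\omega_{\delta a}=\sum_\beta s'_{\delta\beta}(X)r'_{\beta a}(X)$
lies in $R$.  It is a combination of commutators, so the Jacobi
identity gives \eqref{eq:syzygy-tau}.
\end{proof}

\subsection{The vanishing conditions}

For the rest of this section we assume
\begin{equation}\label{eq:hypotheses}
  H^1(\fh,D)=H^2(\fh,D)=0,\qquad
  \Hom_\fh(D,D\otimes D)=\Ext^1_\fh(D,D\otimes D)=0.
\end{equation}
Put $V=U\otimes U$.  We grade $V$ by total degree and total weight, and
let $x\in\fh$ act by the commutator with $x\otimes1+1\otimes x$.

\begin{lemma}\label{lem:vanishing}
Let $N$ be $U^{[j]}$ or $V^{[j]}$.
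\begin{enumerate}[label=\textup{(\roman*)}]
\item If $j\ge1$, then $H^1(\fh,N)=H^2(\fh,N)=0$.
\item If $j\ge2$, then $\Hom_\fh(D,N)=\Ext^1_\fh(D,N)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $V^{[j]}$ is a direct sum of $j+1$ copies of
$D^{\otimes j}\otimes U(\fh)\otimes U(\fh)$.  So for both choices of
$N$ we have $N\simeq N_0\otimes W$ with a graded $\fh$-module $W$,
where $N_0=D$ in (i) and $N_0=D\otimes D$ in (ii).  Filter $N$ by the
submodules $N_0\otimes W_{\ge d}$.  The Lie algebra $\fh$ acts
trivially on $W_{\ge d}/W_{\ge d+1}$, so the successive quotients are
finite direct sums of shifts of $N_0$.  In each internal degree the
induced filtrations of \eqref{eq:complex-k} and \eqref{eq:complex-D}
are finite.  The assertions now follow from \eqref{eq:hypotheses}.
\end{proof}

\subsection{Normalizing the relations}

Suppose that $G$ is a pro-$p$ group and that $\Lambda=k[[G]]$ satisfies
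$\gr\Lambda\simeq U$.  We fix such an isomorphism.  For $c\in\fm^n$ we
write $\bar c\in U_n$ for its class.  A \emph{system of lifts} is a
family of elements $u_i,v_a\in\fm$ with $\bar u_i=x_i$ and
$\bar v_a=y_a$.  Every noncommutative power series $f(X,Y)$ can be
evaluated at $(u,v)$.

Choose a set of words in the $X_i$ and $Y_a$ whose images form a basis
of $U$, and call them \emph{normal}.  Their values at any system of
lifts form a topological basis of $\Lambda$, and the values of those of
length at least $n$ form a topological basis of $\fm^n$.

Let $\sigma$ be one of the relations $\rho_\alpha$ or $\tau_\beta$.  A
\emph{tail} for $\sigma$ is a power series all of whose words have
length at least three and weight at most the weight of $\sigma$.  Thus
a tail for $\rho_\alpha$ involves only the $X_i$, and each word in a
tail for $\tau_\beta$ contains at most one letter $Y_a$.  We put
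$\fm^\infty=0$.

\begin{lemma}[Rewriting]\label{lem:rewriting}
Let $(u,v)$ be a system of lifts, let $j\in\{0,1\}$, and let
$3\le n\le\infty$.  Assume that every relation $\sigma$ of weight at
most $j$ has a tail $g_\sigma$ with
\[
  \sigma(u,v)\equiv g_\sigma(u,v)\pmod{\fm^n}.
\]
Let $f$ be a power series whose words have length at least $l$ and
weight at most $j$.  Then $f(u,v)$ is congruent modulo $\fm^{n+l-2}$ to
a convergent linear combination of values of normal words of weight at
most $j$.  In particular, if $f(u,v)\in\fm^q$ with $q<n+l-2$, then its
class in $U_q$ lies in $U^{[\le j]}$.
\end{lemma}

\begin{proof}
The presentation \eqref{eq:presentation-U} is homogeneous for length
and for weight.  So the part of $f$ of least length is a linear
combination of normal words and of products $w\sigma w'$ with words
$w,w'$, all of that same length and of weight at most $j$.  Replace
each $w\sigma w'$ by $wg_\sigma w'$.  This changes the value at $(u,v)$
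by an element of $\fm^{n+l-2}$.  The new words are longer and still
have weight at most $j$.  Treating the lengths one after another gives
the first assertion.

If the resulting combination lies in $\fm^q$, then it contains no
normal word of length less than $q$.  Its class in $U_q$ is then its
part of length $q$, and the second assertion follows.
\end{proof}

\begin{proposition}\label{prop:relations}
There are a system of lifts $(u,v)$ and tails $g_\alpha$ for the
$\rho_\alpha$ and $h_\beta$ for the $\tau_\beta$ such that
\begin{equation}\label{eq:normal-relations}
  \rho_\alpha(u)=g_\alpha(u),\qquad\tau_\beta(u,v)=h_\beta(u,v).
\end{equation}
These equations are defining relations of $\Lambda$ as a complete
$k$-algebra.
\end{proposition}

\begin{proof}
We first construct the $u_i$ and $g_\alpha$ by successive
approximation.  Suppose that for some $n\ge3$ we have lifts and tails
with
\[
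  c_\alpha:=\rho_\alpha(u)-g_\alpha(u)\in\fm^n .
\]
For $n=3$ this holds with arbitrary lifts and $g_\alpha=0$.  After
adding to $g_\alpha$ a combination of words of length $n$ in the $X_i$,
we may assume that $\bar c_\alpha\in U_n^{[\ge1]}$.  By
\eqref{eq:syzygy-rho},
\[
  \sum_\alpha\bigl[s_{\gamma\alpha}(u),c_\alpha\bigr]
  =-\sum_\alpha\bigl[s_{\gamma\alpha}(u),g_\alpha(u)\bigr].
\]
The left-hand side lies in $\fm^{n+1}$, and its class
$\sum_\alpha[s_{\gamma\alpha},\bar c_\alpha]$ lies in $U^{[\ge1]}$.  The
right-hand side is the value of a series whose words have length at
least four and weight zero.  By Lemma~\ref{lem:rewriting} with $j=0$,
$l=4$ and $q=n+1$, the same class lies in $U^{[0]}$.  So it is zero.

Thus $(\bar c_\alpha)$ is a $2$-cocycle of \eqref{eq:complex-k} with
values in $U^{[\ge1]}$.  By Lemma~\ref{lem:vanishing}(i) there are
$e_i\in\fm^{n-1}$ with
$\bar c_\alpha=\sum_i[r_{\alpha i},\bar e_i]$.  We have
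$\rho_\alpha(e)\in\fm^{2n-2}\subseteq\fm^{n+1}$.  Since the words of
$g_\alpha$ have length at least three, we also have
$g_\alpha(u-e)\equiv g_\alpha(u)$ modulo $\fm^{n+1}$.  Now
\eqref{eq:linearize} gives
\[
  \rho_\alpha(u-e)-g_\alpha(u-e)
  \equiv c_\alpha-\sum_i\bigl[r_{\alpha i}(u),e_i\bigr]
  \equiv0\pmod{\fm^{n+1}} .
\]
We replace $u$ by $u-e$ and continue.  The lifts and the tails
converge, and their limits satisfy the first equation of
\eqref{eq:normal-relations}.

Now keep the $u_i$ and $g_\alpha$ fixed.  Suppose that for some $n\ge3$
we have lifts $v_a$ and tails $h_\beta$ with
\[
  c_\beta:=\tau_\beta(u,v)-h_\beta(u,v)\in\fm^n .
\]
Again this holds for $n=3$.  After adding to $h_\beta$ words of length
$n$ and weight at most one, we may assume that
$\bar c_\beta\in U_n^{[\ge2]}$.  By \eqref{eq:syzygy-tau},
\[
  \sum_\beta\bigl[s'_{\delta\beta}(u),c_\beta\bigr]
  =\sum_a\bigl[\omega_{\delta a}(u),v_a\bigr]
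   -\sum_\beta\bigl[s'_{\delta\beta}(u),h_\beta(u,v)\bigr].
\]
Each $\omega_{\delta a}(u)$ is a linear combination of the
$g_\alpha(u)$.  The right-hand side is therefore the value of a series
whose words have length at least four and weight at most one.  By
Lemma~\ref{lem:rewriting} with $j=1$, the class
$\sum_\beta[s'_{\delta\beta},\bar c_\beta]\in U_{n+1}^{[\ge2]}$ lies in
$U^{[\le1]}$, and so it is zero.

By Lemma~\ref{lem:vanishing}(ii) there are $e_a\in\fm^{n-1}$ with
$\bar c_\beta=\sum_a[r'_{\beta a},\bar e_a]$.  Since $\tau_\beta$ is
linear in the $Y_a$, we obtain
\[
  \tau_\beta(u,v-e)-h_\beta(u,v-e)
  \equiv c_\beta-\sum_a\bigl[r'_{\beta a}(u),e_a\bigr]
  \equiv0\pmod{\fm^{n+1}} .
\]
We replace $v$ by $v-e$.  In the limit the second equation of
\eqref{eq:normal-relations} holds.

Finally let $\widetilde\Lambda$ be the quotient of
$k\langle\!\langle X,Y\rangle\!\rangle$ by the closed ideal generated
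by the $\rho_\alpha-g_\alpha$ and $\tau_\beta-h_\beta$.  There are
surjections $U\to\gr\widetilde\Lambda\to\gr\Lambda$ whose composite is
bijective.  Hence the map $\widetilde\Lambda\to\Lambda$ of complete
algebras is an isomorphism.
\end{proof}

\subsection{Normalizing the coproduct}

We keep the lifts of Proposition~\ref{prop:relations}.  Put
\[
  \Omega=k[[G\times G]]=\Lambda\,\widehat\otimes\,\Lambda,
\]
and let $\fn$ be its augmentation ideal, so that $\gr\Omega=V$.  For
$j\in\{0,1\}$ let $\Omega_j$ be the closed span of the elements
$w(u,v)\otimes w'(u,v)$, where $w,w'$ are words of total weight at most
$j$.  Then $\Omega_0$ is a closed subalgebra, and $\Omega_1$ is a
closed $\Omega_0$-bimodule containing it.

By Lemma~\ref{lem:rewriting} with $n=\infty$, normal words suffice in
the definition of $\Omega_j$.  Consequently
\begin{equation}\label{eq:initial-forms}
  \text{the image of }\Omega_j\cap\fn^q\text{ in }V_q
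  \text{ is }V_q^{[\le j]}\qquad(q\ge0).
\end{equation}

Let $\Delta\colon\Lambda\to\Omega$ be the continuous algebra
homomorphism with $\Delta(g)=g\otimes g$ for $g\in G$.  It satisfies
\begin{equation}\label{eq:primitive}
  \Delta(c)\equiv c\otimes1+1\otimes c\pmod{\fn^2}
  \qquad(c\in\fm).
\end{equation}
Every conjugate of $\Delta$ by an element of $1+\fn$ satisfies the same
congruence.

\begin{proposition}\label{prop:coproduct}
There is a conjugate $\psi$ of $\Delta$ by an element of $1+\fn$ such
that $\psi(u_i)\in\Omega_0$ and $\psi(v_a)\in\Omega_1$ for all $i$ and
$a$.
\end{proposition}

\begin{proof}
Suppose that for some $n\ge2$ a conjugate $\psi$ satisfies
\[
  \psi(u_i)=u'_i+c_i,\qquad u'_i\in\Omega_0,\quad c_i\in\fn^n .
\]
By \eqref{eq:primitive} this holds for $n=2$ and $\psi=\Delta$.  By
\eqref{eq:initial-forms} we may change the $u'_i$ so that
$\bar c_i\in V_n^{[\ge1]}$.  Apply $\psi$ to the first equation of
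\eqref{eq:normal-relations}.  Using \eqref{eq:linearize} and
$2n\ge n+2$, we get
\[
  \sum_i\bigl[r_{\alpha i}(u'),c_i\bigr]
  \equiv g_\alpha(u')-\rho_\alpha(u')\pmod{\fn^{n+2}} .
\]
The left-hand side lies in $\fn^{n+1}$, with class in $V^{[\ge1]}$.  The
right-hand side lies in $\Omega_0$.  By \eqref{eq:initial-forms} the
class is zero.  Since $u'_i$ has class $x_i\otimes1+1\otimes x_i$, this
says that $(\bar c_i)$ is a $1$-cocycle of \eqref{eq:complex-k} with
values in $V^{[\ge1]}$.

By Lemma~\ref{lem:vanishing}(i) there is $e\in\fn^{n-1}$ with
$c_i\equiv[u'_i,e]$ modulo $\fn^{n+1}$ for all $i$.  Then
\[
  (1+e)\,\psi(u_i)\,(1+e)^{-1}
  =\psi(u_i)+\bigl[e,\psi(u_i)\bigr](1+e)^{-1}
  \equiv u'_i\pmod{\fn^{n+1}} .
\]
So this conjugate satisfies the assumption with $n+1$ in place of $n$.
The product of the successive elements $1+e$ converges, and $\Omega_0$
is closed.  We obtain a conjugate $\psi$ for which all
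$u'_i:=\psi(u_i)$ lie in $\Omega_0$.

No further conjugation is needed.  Suppose that for some $n\ge2$
\[
  \psi(v_a)=v'_a+c_a,\qquad v'_a\in\Omega_1,\quad c_a\in\fn^n ,
\]
as is the case for $n=2$.  We may assume that
$\bar c_a\in V_n^{[\ge2]}$.  The second equation of
\eqref{eq:normal-relations} gives
\[
  \sum_a\bigl[r'_{\beta a}(u'),c_a\bigr]
  \equiv h_\beta(u',v')-\tau_\beta(u',v')\pmod{\fn^{n+2}} .
\]
The right-hand side lies in $\Omega_1$, because the words of $h_\beta$
and $\tau_\beta$ have weight at most one.  By \eqref{eq:initial-forms}
the class of the left-hand side in $V_{n+1}$ is zero.  Thus
$y_a\mapsto\bar c_a$ defines an $\fh$-linear map $D\to V^{[\ge2]}$.  It
vanishes by Lemma~\ref{lem:vanishing}(ii), so $c_a\in\fn^{n+1}$.  By
induction $\psi(v_a)$ lies in the closed subspace $\Omega_1$.
\end{proof}

\subsection{The obstruction criterion}

\begin{theorem}[Obstruction criterion]\label{thm:criterion}
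Let $k$ be a finite field of characteristic $p$ and let $\fh$ be a
graded Lie algebra over $k$ with Koszul enveloping algebra.  Let
$D\ne0$ be a graded $\fh$-module that is generated in degree one, has a
linear resolution, and satisfies \eqref{eq:hypotheses}.  Then there is
no pro-$p$ group $G$ with
\[
  \gr k[[G]]\simeq U\bigl(\Lie(D)\rtimes\fh\bigr).
\]
\end{theorem}

\begin{proof}
Suppose that $G$ exists, and choose $(u,v)$ and $\psi$ as in
Propositions~\ref{prop:relations} and~\ref{prop:coproduct}.  Every word
in $\rho_\alpha$, $\tau_\beta$ and their tails contains a letter $X_i$.
Fix an index $a_0$.  Since \eqref{eq:normal-relations} are defining
relations, there is a continuous algebra homomorphism
\[
  \chi_t\colon\Lambda\longrightarrow k[[t]],\qquad
  u_i\longmapsto0,\quad v_{a_0}\longmapsto t,\quad
  v_a\longmapsto0\ \ (a\ne a_0).
\]
Put $\Xi=\chi_s\,\widehat\otimes\,\chi_t\colon\Omega\to k[[s,t]]$.  By
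the definition of the $\Omega_j$,
\[
  \Xi(\Omega_0)\subseteq k,\qquad
  \Xi(\Omega_1)\subseteq k+ks+kt .
\]
The target of $\Xi$ is commutative, so $\Xi\Delta=\Xi\psi$.  Hence the
elements $\Xi\Delta(u_i)$ and $\Xi\Delta(v_a)$ are polynomials of
degree at most one.  They are therefore determined by
\eqref{eq:primitive}, which gives
\[
  \Xi\Delta(u_i)=0,\qquad\Xi\Delta(v_{a_0})=s+t,\qquad
  \Xi\Delta(v_a)=0\ \ (a\ne a_0).
\]
In other words, $\Xi\Delta=\chi_{s+t}$.

Let $g\in G$ and put $f(t)=\chi_t(g)\in1+tk[[t]]$.  Since
$\Delta(g)=g\otimes g$, we have
\[
  f(s)f(t)=f(s+t).
\]
It follows that $f(t)^p=f(pt)=f(0)=1$.  So $(f-1)^p=0$, and $f=1$.  The
elements $g-1$ span a dense subspace of $\fm$, and thus $\chi_t$
vanishes on $\fm$.  This contradicts $\chi_t(v_{a_0})=t$.
\end{proof}

\section{Non-realizable Koszul algebras at every prime}
\label{sec:examples}

\subsection{A module over a free Lie algebra}

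Let $\ff$ be the free Lie algebra over $k$ on $x_0,x_1$, and let
$T=U(\ff)=k\langle x_0,x_1\rangle$.  We regard $T$ as an $\ff$-module
by left multiplication.  Define a module $E$ by the linear resolution
\begin{equation}\label{eq:E}
  0\longrightarrow T\xrightarrow{\ g\,\mapsto\,(gx_0,\,gx_1)\ }
  T\oplus T\longrightarrow E\longrightarrow0 .
\end{equation}
It has two generators $y_0,y_1$ and the one relation
$x_0y_0+x_1y_1=0$.

\begin{lemma}\label{lem:E}
The graded spaces $H^*(\ff,T)$, $H^*(\ff,E)$ and
$\Ext^*_\ff(E,E\otimes E)$ are concentrated in cohomological degree
one.
\end{lemma}

\begin{proof}
Both $k$ and $E$ have free resolutions of length one, so only degree
zero has to be considered.  The element $x_0$ acts injectively on $T$.
It also acts injectively on $E$.  Indeed, suppose that
$x_0(f_0,f_1)=(gx_0,gx_1)$ in $T\oplus T$.  The equation
$x_0f_1=gx_1$ shows that $g=x_0g'$ for some $g'\in T$, and then
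$(f_0,f_1)=(g'x_0,g'x_1)$.  Hence $H^0(\ff,T)=H^0(\ff,E)=0$.

For every $\ff$-module $N$ we have
\[
  \Hom_\ff(E,N)=\{(n_0,n_1)\in N\oplus N: x_0n_0+x_1n_1=0\}
  =H_1(\ff,N).
\]
Tensor \eqref{eq:E} with $E$.  The module $T\otimes E$ with the
diagonal action is free over $T$, and its module of coinvariants is
$E$.  In the coinvariants the class of $x_\varepsilon\otimes e$ is
$-x_\varepsilon e$.  Therefore
\[
  H_1(\ff,E\otimes E)=\{e\in E:x_0e=x_1e=0\}=0 .\qedhere
\]
\end{proof}

\subsection{The algebras \texorpdfstring{$A_{m,n}$}{A(m,n)}}

Let $2\le m\le n$ and $n\ge3$.  Let $\fh$ be the direct product of $n$
copies of $\ff$, with generators $x_{i,0},x_{i,1}$ in the $i$-th copy.
Let $D$ be the external tensor product
\[
  D=\underbrace{E\boxtimes\cdots\boxtimes E}_{m}\ \boxtimes\
    \underbrace{T\boxtimes\cdots\boxtimes T}_{n-m},
\]
graded so that its generators $y_w$, $w\in\{0,1\}^m$, have degree one.
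By \eqref{eq:presentation-U}, the algebra
$U_{m,n}=U(\Lie(D)\rtimes\fh)$ has generators $x_{i,\varepsilon}$ and
$y_w$ and relations
\begin{equation}\label{eq:U-relations}
\begin{aligned}
  [x_{i,\varepsilon},x_{j,\varepsilon'}]&=0
     &&\text{for } i<j,\\
  [x_{i,0},y_w]+[x_{i,1},y_{w'}]&=0
     &&\text{for every $i$-edge }(w,w').
\end{aligned}
\end{equation}
In the second exterior power, the orthogonal complement of these
relations is spanned by \eqref{eq:A-relations}.  So the quadratic dual
of $U_{m,n}$ is $A_{m,n}\otimes k$.

\begin{theorem}\label{thm:examples}
Let $2\le m\le n$ with $n\ge3$, and let $k$ be a finite field of
characteristic $p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The algebras $U_{m,n}$ and $A_{m,n}\otimes k$ are Koszul, and the
second has Hilbert series $(1+2z)^n+z(2+z)^m$.
\item There is no pro-$p$ group $G$ with $\gr k[[G]]\simeq U_{m,n}$.
\item No profinite group, discrete group or topological space realizes
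$A_{m,n}\otimes k$ up to degree three.
\end{enumerate}
\end{theorem}

\begin{proof}
Over $T$, the modules $k$, $E$ and $T$ have linear resolutions whose
ranks have generating polynomials $1+2z$, $2+z$ and $1$.  External
tensor products of these are linear resolutions of $k$ and of $D$ over
$U(\fh)$, with polynomials $(1+2z)^n$ and $(2+z)^m$.  So (a) follows
from Proposition~\ref{prop:koszul}.

These resolutions have finite rank, and the K\"unneth formula gives
\begin{align*}
  H^*(\fh,D)&\simeq
    H^*(\ff,E)^{\otimes m}\otimes H^*(\ff,T)^{\otimes(n-m)},\\
  \Ext^*_\fh(D,D\otimes D)&\simeq
    \Ext^*_\ff(E,E\otimes E)^{\otimes m}\otimes
    \Hom_\ff(T,T\otimes T)^{\otimes(n-m)} .
\end{align*}
By Lemma~\ref{lem:E}, the first space is concentrated in degree
$n\ge3$ and the second in degree $m\ge2$.  Thus \eqref{eq:hypotheses}
holds, and (b) follows from Theorem~\ref{thm:criterion}.  Part (c)
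follows from (b) by Lemma~\ref{lem:passage} and
Proposition~\ref{prop:graded}.
\end{proof}

A connected graded algebra $A$ is a \emph{Poincar\'e algebra of
dimension $d$} if it vanishes above degree $d$, the space $A^d$ is
one-dimensional, and all pairings $A^i\times A^{d-i}\to A^d$ are
perfect.

\begin{proposition}\label{prop:poincare}
The algebra $A_{n,n}\otimes k$ is a Poincar\'e algebra of dimension
$n+1$.
\end{proposition}

\begin{proof}
Let $C$ be the exterior algebra over $k$ on the $\xi_{i,\varepsilon}$,
modulo the products $\xi_{i,0}\xi_{i,1}$.  It has a basis of monomials
containing at most one factor for each index $i$, written in increasing
order of $i$.  Let $A'=C\oplus C^*$ be the graded-commutative algebra
in which the dual module $C^*$ is an ideal of square zero and $(C^i)^*$
has degree $n+1-i$.  It is a Poincar\'e algebra of dimension $n+1$ with
Hilbert series $(1+2z)^n+z(2+z)^n$.

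Let $\eta_w\in(C^n)^*$ be dual to the monomial
$\xi_{1,w_1}\cdots\xi_{n,w_n}$.  Every basis monomial of $C$ divides
one of degree $n$, so the $\xi_{i,\varepsilon}$ and $\eta_w$ generate
$A'$.  The product $\xi_{i,\varepsilon}\eta_w$ is zero if
$w_i\ne\varepsilon$.  Otherwise it is dual to the monomial with the
$i$-th factor omitted, up to a sign independent of $w$.  So
\eqref{eq:A-relations} holds in $A'$, and there is a surjection
$A_{n,n}\otimes k\to A'$.  It is bijective by
Theorem~\ref{thm:examples}(a).
\end{proof}

\subsection{The range of realizability}

\begin{theorem}\label{thm:range}
Let $p$ be a prime and let $d\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every alternating Koszul $\Fp$-algebra vanishing above degree $d$
is the cohomology ring of a pro-$p$ group if and only if $d\le2$.
\item Every alternating Koszul Poincar\'e $\Fp$-algebra of dimension
$d$ is the cohomology ring of a pro-$p$ group if and only if $d\le3$.
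\end{enumerate}
\end{theorem}

\begin{proof}
The counterexamples are $A_{2,3}\otimes\Fp$ in (a) and
$A_{d-1,d-1}\otimes\Fp$ in (b).  It remains to derive the positive
statements from the literature.

Let $A$ be alternating and Koszul with $A^3=0$, and put $a=\dim A^1$
and $b=\dim A^2$.  If $b=0$, a free pro-$p$ group realizes $A$.
Otherwise the quadratic dual of $A$ is defined by $b$ linear
combinations of commutators and has Hilbert series $1/(1-az+bz^2)$.
This is the definition of strong freeness for these relations.  Choose
relators with these initial forms in a free pro-$p$ group of rank $a$,
and let $G$ be the quotient.  A presentation with strongly free initial
forms defines a group of cohomological dimension two
\cite[Theorem~2.12]{Gaertner}.  The initial forms are linearly
independent, so $\dim H^2(G,\Fp)=b$.  The cup product
$H^1\otimes H^1\to H^2$ is, up to sign, transposed to the quadratic
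initial forms \cite[(3.9.13)]{NSW}.  Hence $H^*(G,\Fp)\simeq A$.

Now let $A$ be an alternating Koszul Poincar\'e algebra of dimension
three.  It is determined by an alternating trilinear form on $A^1$,
which we lift to $\mathbb Z$.  Every integral alternating trilinear
form is the triple cup product form of a closed oriented $3$-manifold
with torsion-free first homology \cite{Sullivan,Turaev}.  The mod-$p$
cohomology ring of this manifold is $A$.  By Lemma~\ref{lem:passage},
some pro-$p$ group $G$ realizes $A$ up to degree three.  The main
theorem of \cite{PV} states that a homomorphism from a Koszul algebra
to $H^*(G,\Fp)$ that is bijective in degrees at most two and injective
in degree three is an isomorphism.
\end{proof}

\section{Consequences for Lie algebras and presentations}
\label{sec:consequences}

In this section $k=\Fp$ and $(m,n)=(2,3)$.  The presentation
\eqref{eq:U-relations} then has ten generators and sixteen relations.
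For a pro-$p$ group $G$ we write $\gr G$ for the graded restricted Lie
algebra of its Zassenhaus filtration.

\begin{corollary}\label{cor:lie}
For every prime $p$, the restricted Lie algebra $L$ over $\Fp$ defined
by \eqref{eq:U-relations} has a Koszul restricted enveloping algebra of
global dimension three, and $L\not\simeq\gr G$ for every pro-$p$ group
$G$.
\end{corollary}

\begin{proof}
The restricted enveloping algebra of $L$ is $U_{2,3}$.  That of $\gr G$
is $\gr\Fp[[G]]$ \cite{Quillen}.  Now apply
Theorem~\ref{thm:examples}(a) and~(b).
\end{proof}

For strongly free initial forms, every choice of relators leads to the
expected graded algebra.  For the Koszul initial forms
\eqref{eq:U-relations}, no choice does.

\begin{corollary}\label{cor:presentations}
Let $G$ be the quotient of a free pro-$p$ group of rank ten by any
sixteen relators with the initial forms \eqref{eq:U-relations}.  Then
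the surjection $U_{2,3}\to\gr\Fp[[G]]$ is not injective, and the
products of three classes of degree one span a subspace of
$H^3(G,\Fp)$ of dimension at most eight.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{thm:examples}(b).  As in the proof
of Theorem~\ref{thm:range}, the initial forms determine a homomorphism
$A_{2,3}\otimes\Fp\to H^*(G,\Fp)$ that is bijective in degrees at most
two.  By Theorem~\ref{thm:examples}(c) it is not injective in degree
three, where its source has dimension nine.
\end{proof}

\begin{remark}[Where the obstruction appears]\label{rem:lazard}
The example does not depend on $p$, but no computation of the graded
group algebra in a bounded range of degrees can exclude it for all $p$.
Let $\fg=\Lie(D)\rtimes\fh$ be the Lie algebra of the example.  The
quotient $\fg/\fg_{\ge p}$ is nilpotent of class less than $p$.  The
Lazard correspondence \cite{Lazard} attaches to it a finite group $P$
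of exponent $p$ with $\gr P\simeq\fg/\fg_{\ge p}$.  Hence $\gr\Fp[P]$
agrees with $U_{2,3}$ in all degrees less than $p$.  This matches the
last step in the proof of Theorem~\ref{thm:criterion}, since the
truncated exponential series solves $f(s+t)=f(s)f(t)$ in degrees less
than $p$.
\end{remark}

\begin{remark}[Euler characteristic in dimension four]\label{rem:euler}
The Poincar\'e algebra $A_{3,3}\otimes\Fp$ has Euler characteristic
\[
  1-14+24-14+1=-2 .
\]
It is the cohomology ring of a graded Lie algebra.  So the analogue for
Lie algebras of the Hopf--Thurston inequality $\chi\ge0$ in dimension
four is false.  By Theorem~\ref{thm:examples}, this example cannot be
transferred to a pro-$p$ group for any $p$.  Our criterion does not
decide whether the inequality holds for all Poincar\'e pro-$p$ groups
of dimension four.
\end{remark}

\end{document}
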